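\documentclass[a4paper,10pt]{amsart}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\RHom}{\mathbf{R}\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\dt}[1]{\big\langle #1\big\rangle^{\DT_4}_{\beta}}
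\newcommand{\gw}[2]{\big\langle #2\big\rangle^{\GW}_{#1,\beta}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}

\title[The GV/$\DT_4$ correspondence on $K3\times K3$]
{A short proof of the GV/$\DT_4$ correspondence \\ on the product of two $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Oberdieck and Toda computed the reduced Donaldson-Thomas invariants of one
dimensional stable sheaves on a product of two $K3$ surfaces, and matched them with
their Gopakumar-Vafa type invariants. We give a simpler proof of this result in its
full generality. The tautological integrals involved are values of a single bilinear
form on the Mukai lattice. A trace identity for the Atiyah class of the universal
sheaf determines this form up to two constants, and the constants come from the Euler
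characteristics of the fibers of the Hilbert-Chow morphism. The proof uses no monodromy
operators, cobordism universality, Looijenga-Lunts-Verbitsky algebra or generalized
Kummer varieties.

On the way, we reprove the closed formula for the Fujiki constants of the Chern classes
of Hilbert schemes of points on a $K3$ surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Gopakumar-Vafa invariants}
Let $X$ be a projective holomorphic symplectic $4$-fold and let $\beta$ be an effective
curve class. The space of stable maps $\Mbar_{g,n}(X,\beta)$ has a reduced virtual class
of dimension $2-g+n$, which gives rational numbers
\[
\gw{g}{\tau_{k_1}(\gamma_1)\cdots\tau_{k_n}(\gamma_n)}
=\int_{[\Mbar_{g,n}(X,\beta)]^{\vir}}\prod_{i=1}^n\mathrm{ev}_i^*(\gamma_i)\,\psi_i^{k_i}.
\]
From these, Cao, Oberdieck and Toda \cite{COT} extract Gopakumar-Vafa type invariants,
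which are expected to be integers. In genus $0$ they are determined by
\begin{equation}\label{eq:gv0}
\gw{0}{\tau_0(\gamma_1)\cdots\tau_0(\gamma_n)}
=\sum_{k|\beta}k^{n-3}\,n_{0,\beta/k}(\gamma_1,\dots,\gamma_n).
\end{equation}
In genus $1$ and $2$ they are defined for primitive $\beta$ and $\gamma\in H^4(X)$ by
\begin{align}
n_{1,\beta}(\gamma)&=\gw{1}{\tau_0(\gamma)}+\tfrac1{24}\gw{0}{\tau_0(\gamma)\tau_0(c_2(X))},
\label{eq:gv1}\\
n_{2,\beta}&=\gw{2}{\varnothing}+\tfrac1{24}n_{1,\beta}(c_2(X))
-\tfrac{1}{2\cdot24^2}\gw{0}{\tau_0(c_2(X))^2}-\tfrac1{24}N_{\mathrm{nodal},\beta},
\label{eq:gv2}
\end{align}
where
\begin{equation}\label{eq:nodal}
2N_{\mathrm{nodal},\beta}
=\int_{[\Mbar_{0,2}(X,\beta)]^{\vir}}(\mathrm{ev}_1\times\mathrm{ev}_2)^*\Delta_X
-\int_{[\Mbar_{0,1}(X,\beta)]^{\vir}}\frac{\mathrm{ev}_1^*c(T_X)}{1-\psi_1}.
\end{equation}

\subsection{GV/$\DT_4$ correspondence on $K3\times K3$}\label{sect:results}
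On the sheaf side, one considers the moduli scheme $M_\beta$ of one dimensional stable
sheaves of class $\beta$ and Euler characteristic $1$. Once an orientation is chosen, it
has a reduced virtual class of complex dimension $2$ \cite{OT,KiP}. Let
$\BF_{\mathrm{norm}}$ be the universal sheaf whose derived pushforward along
$\pi\colon M_\beta\times X\to M_\beta$ has trivial determinant, and set
\[
\tau_k(\gamma)=\pi_*\big(\gamma\cdot\ch_{3+k}(\BF_{\mathrm{norm}})\big),\qquad
\dt{\tau_{k_1}(\gamma_1),\dots,\tau_{k_n}(\gamma_n)}
=\int_{[M_\beta]^{\vir}}\prod_{i=1}^n\tau_{k_i}(\gamma_i).
\]
It is conjectured in \cite{COT} that these numbers recover the Gopakumar-Vafa
invariants. Our subject is the main unconditional theorem of that paper, which computes
them and proves the conjecture for
\[
X=S\times T,\qquad \beta\in H_2(S,\BZ)\subset H_2(X,\BZ),
\]
where $S$ and $T$ are $K3$ surfaces.

To state it, let $\pt$ denote the class of a point on either surface. Write classes in
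$H^2(X)$, $H^4(X)$ and $H^6(X)$ respectively as
\[
\theta=\theta_1+\theta_2,\qquad
\gamma=A_1\cdot1\otimes\pt+D_1\otimes D_2+A_2\cdot\pt\otimes1,\qquad
\alpha=\theta_1\otimes\pt+\pt\otimes\theta_2,
\]
and similarly for $\theta'$ and $\gamma'$. Formulae in $\gamma$ extend to all of
$H^4(X)$ by linearity. With
$\Delta(q)=q\prod_{n\geqslant1}(1-q^n)^{24}$ and
$G_2(q)=-\frac1{24}+\sum_{n\geqslant1}\sum_{l|n}l\,q^n$, define
\[
\sum_{l\in\BZ}N_0(l)\,q^l=\frac1{\Delta},\qquad
\sum_{l\in\BZ}N_1(l)\,q^l=\frac1{\Delta}\,q\frac{d}{dq}G_2,\qquad
N''(l)=24N_1(l)+(l-1)N_0(l).
\]
The last definition amounts to
$\sum_lN''(l)\,q^l=\frac1\Delta\big(24\,q\frac{d}{dq}G_2+24G_2-1\big)$.

\begin{thm}[{\cite[Thm.~6.8]{COT}}]\label{thm:DT}
Let $\beta\in H_2(S,\BZ)$ be any effective class, and evaluate $N_0,N_1,N''$ at
$\beta^2/2$. For the orientation fixed in Proposition~\ref{prop:vir}, we have
\begin{align*}
\dt{\tau_0(\alpha)}&=(\theta_1\cdot\beta)N_0,\tag{i}\\
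\dt{\tau_1(\gamma)}&=A_1N_0-24A_2N_1,\tag{ii}\\
\dt{\tau_2(\theta)}&=(\theta_1\cdot\beta)N'',\tag{iii}\\
\dt{\tau_3(1)}&=N'',\tag{iv}\\
\dt{\tau_0(\gamma),\tau_0(\gamma')}&=(D_1\cdot\beta)(D_1'\cdot\beta)(D_2\cdot D_2')N_0,\tag{v}\\
\dt{\tau_0(\gamma),\tau_1(\theta)}&=(D_1\cdot\beta)(D_2\cdot\theta_2)N_0
 -24A_2(\theta_1\cdot\beta)N_1,\tag{vi}\\
\dt{\tau_0(\gamma),\tau_2(1)}&=0,\tag{vii}\\
\dt{\tau_1(\theta),\tau_2(1)}&=48(\theta_1\cdot\beta)N_1,\tag{viii}\\
\dt{\tau_1(\theta),\tau_1(\theta')}&=(\theta_2\cdot\theta_2')N_0
 -24\big(\theta_1\cdot\theta_1'-2(\theta_1\cdot\beta)(\theta_1'\cdot\beta)\big)N_1,\tag{ix}\\
\dt{\tau_2(1),\tau_2(1)}&=0.\tag{x}
\end{align*}
\end{thm}

Formulae (ix) and (x) are not listed in \cite{COT}. With them, the list contains every
product of insertions of the right degree, up to the scalar factors
$\tau_0(\theta)=\theta_1\cdot\beta$ and $\tau_1(1)=1$.

\begin{thm}[{\cite[Cor.~6.9]{COT}}]\label{thm:corr}
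With the same orientation, for any effective $\beta\in H_2(S,\BZ)$ and any
$\gamma_i\in H^*(X)$,
\[
\dt{\tau_0(\gamma_1),\dots,\tau_0(\gamma_n)}=n_{0,\beta}(\gamma_1,\dots,\gamma_n).
\]
If $\beta$ is primitive and $\gamma\in H^4(X)$, then also
\begin{gather*}
\dt{\tau_1(\gamma)}=-\tfrac12\gw{0}{\tau_1(\gamma)}-n_{1,\beta}(\gamma),\\
-\dt{\tau_3(1)}-\tfrac1{12}\dt{\tau_1(c_2(X))}=n_{2,\beta}.
\end{gather*}
\end{thm}

\subsection{One formula for all tautological integrals}
Both theorems reduce to integrals of tautological classes against $c_{2d-2}(T_M)$, where
$M$ is a $2d$-dimensional moduli space of sheaves on $S$. Computing these is the hard
part. In \cite{COT} they are moved to the Hilbert scheme $S^{[d]}$ by Markman's monodromy
operators \cite{Mar}, after a change of descendent variables on each side. Four kinds of
integrals on $S^{[d]}$ result. Two are found from the universality theorem of \cite{EGL}
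and the Euler characteristics of Hilbert schemes and generalized Kummer varieties. The
other two need the Looijenga-Lunts-Verbitsky algebra and its action on descendents
\cite{NOY}.

We replace these steps by a direct proof of one formula. For a universal sheaf $\BF$ on
$M\times S$ and $x\in H^*(S)$, let $\Phi_k(x)$ be the component in $H^{2k}(M)$ of
$\pi_*(\ch(\BF)\sqrt{\td_S}\,x)$. Put $r=\Phi_0$ and let $\langle-,-\rangle$ be the Mukai
pairing.

\begin{thm}[Theorem~\ref{thm:Q}]\label{thm:introQ}
For all $x\in H^*(S)$,
\[
\int_Mc_{2d-2}(T_M)\big(\Phi_1(x)^2-2r(x)\Phi_2(x)\big)
=N_1(d-1)\,\langle x,x\rangle+\frac{d}{12}N_0(d-1)\,r(x)^2 .
\]
\end{thm}

When $x$ is the Mukai vector of a sheaf, the class in brackets is the discriminant of its
Fourier-Mukai transform. The proof has two ingredients.
\begin{enumerate}
\item An identity for the Atiyah class of $\BF$ (Lemma~\ref{lem:key}) and an integration
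by parts show that the left side is a combination of $\langle x,x\rangle$ and $r(x)^2$. By
Riemann-Roch, the two coefficients are deformation invariants of $M$.
\item On $S^{[d]}$, both coefficients are integrals of $c(T_{S^{[d]}})$ against classes
from the symmetric product. By MacPherson's theorem, such integrals only see the Euler
characteristics of the Hilbert-Chow fibers (Proposition~\ref{prop:hilb}).
\end{enumerate}
The second ingredient also gives the formula of \cite[Thm.~5.2]{COT} for all Fujiki
constants $C(c_{2n-2k}(T_{S^{[n]}}))$, see Corollary~\ref{cor:hilb}.

Apart from MacPherson's theorem and formal properties of the Atiyah class, we quote only
results on which \cite{COT} also relies. These are the Fujiki relation \eqref{eq:fujiki},
the basic structure of $M$ (Theorem~\ref{thm:moduli}) and the construction of the virtual
class. For Theorem~\ref{thm:corr} we also need the product formula and the low genus
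Gromov-Witten invariants of $S$, recalled in \S\ref{sect:GV}.

\subsection{Related work}
Proposition~\ref{prop:hilb} is a numerical form of a known formula for the pushforward of
$c(T_{S^{[n]}})$ to the symmetric product, see Ohmoto \cite{Ohm}, Boissi\`ere and
Nieper-Wi\ss kirchen \cite{BNW}, and Cappell, Maxim, Ohmoto, Sch\"urmann and Yokura
\cite[Cor.~1.3]{CMOSY}. We include a proof. More general integrals against
$c(T_{S^{[n]}})$ can be computed with vertex operators \cite{CO,SQ,ACCX}.

Lemma~\ref{lem:key} is an infinitesimal counterpart of Markman's equivariance theorem. The
shape of the formula in Theorem~\ref{thm:introQ} could also be deduced from that theorem,
in the form given by Oberdieck \cite{Ob}. The idea of comparing the two partial Atiyah
classes of a kernel comes from Toda \cite{To}. That a relation between obstruction classes
forces a relation in cohomology is the principle of semiregularity \cite{BF}, see
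\cite{AT,Hua} for versions in Hochschild cohomology. The case we need is elementary, and we
prove it directly.

The reduction to integrals on $M$ and the Gromov-Witten computation in
\S\ref{sect:product} follow the plan of \cite{COT}, with a shorter derivation of the
virtual class.

\subsection*{Notation and convention}
Varieties are projective over $\BC$, and cohomology has complex coefficients unless stated
otherwise. Pullbacks along projections are omitted, and $\pi$ is always the projection to
the moduli space. The involution $(-)^\vee$ acts on $H^{2k}$ by $(-1)^k$. The Mukai pairing
on $H^*(S)$ is $\langle x,y\rangle=-\int_Sx^\vee y$, and $\sqrt{\td_S}=1+\pt$. We write
$e(V)$ for the topological Euler characteristic of a variety $V$.

\section{Tautological integrals on Hilbert schemes}

\subsection{The Hilbert-Chow morphism}
MacPherson \cite{Mac} constructed a homomorphism from constructible functions to homology
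which commutes with proper pushforward, and which sends the function $1$ on a smooth
variety $V$ to $c(T_V)\cap[V]$. We use it in the following form.

\begin{thm}[\cite{Mac}]\label{thm:mac}
Let $f_i\colon V_i\to W$ be finitely many morphisms of projective varieties with $V_i$
smooth. Let $t_i$ be rational numbers such that $\sum_it_i\,e(f_i^{-1}(z))=0$ for all
$z\in W$. Then $\sum_it_i\int_{V_i}c(T_{V_i})f_i^*\omega=0$ for all $\omega\in H^*(W)$.
\end{thm}

Let $S$ be a smooth surface, $\CZ\subset S^{[n]}\times S$ the universal subscheme, and
$\rho\colon S^{[n]}\to S^{(n)}$ the Hilbert-Chow morphism. For
$y\in H^2(S)\oplus H^4(S)$, let $y^{(n)}\in H^*(S^{(n)})$ be the class which pulls back to
$\sum_i\mathrm{pr}_i^*y$ on $S^n$. We put
\[
\mu(y)=\pi_*([\CZ]\cdot y)=\rho^*y^{(n)}.
\]
For the second equality, descend the sum of the $n$ diagonals in $S^n\times S$ to a class on
$S^{(n)}\times S$ supported on the incidence locus. Its pullback to $S^{[n]}\times S$ is
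supported on $\CZ$, which is irreducible of codimension $2$, and has multiplicity $1$ over
the reduced subschemes. So it equals $[\CZ]$.

Let $p(n)$ be the number of partitions of $n$, and set $\kappa_m=\frac1m\sum_{l|m}l$, so that
\begin{equation}\label{eq:partitions}
\sum_{n\geqslant0}p(n)\,q^n=\prod_{m\geqslant1}(1-q^m)^{-1}
=\exp\Big(\sum_{m\geqslant1}\kappa_mq^m\Big).
\end{equation}

\begin{prop}\label{prop:hilb}
For $y\in H^2(S)\oplus H^4(S)$, we have
\[
\sum_{n\geqslant0}q^n\int_{S^{[n]}}c(T_{S^{[n]}})\,e^{\mu(y)}
=\exp\Big(\sum_{m\geqslant1}\kappa_mq^m\int_Sc(T_S)\,e^{my}\Big).
\]
\end{prop}

\begin{proof}
For each ordered tuple $\mathbf m=(m_1,\dots,m_k)$ of positive integers with sum $n$, let
\[
f_{\mathbf m}\colon S^k\to S^{(n)},\quad(x_1,\dots,x_k)\mapsto\sum_im_ix_i,
\qquad\quad\kappa_{\mathbf m}=\frac{\kappa_{m_1}\cdots\kappa_{m_k}}{k!}.
\]
Take a cycle $z=\sum_jn_js_j$ with distinct points $s_j$. A point of $f_{\mathbf m}^{-1}(z)$
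assigns each index $i$ to some $s_j$, in such a way that the $m_i$ assigned to $s_j$ add up
to $n_j$. Hence $\sum_{\mathbf m}\kappa_{\mathbf m}\,e(f_{\mathbf m}^{-1}(z))$ is the
coefficient of $\prod_jq_j^{n_j}$ in $\exp\big(\sum_{j,m}\kappa_mq_j^m\big)$. By
\eqref{eq:partitions} this is $\prod_jp(n_j)$.

The same number is $e(\rho^{-1}(z))$. Indeed $\rho^{-1}(z)$ is a product of punctual Hilbert
schemes, whose torus fixed points are the monomial ideals. We apply Theorem~\ref{thm:mac}
with $\omega=\exp(y^{(n)})$. Since $f_{\mathbf m}^*y^{(n)}=\sum_im_i\,\mathrm{pr}_i^*y$, it gives
\[
\int_{S^{[n]}}c(T_{S^{[n]}})\,e^{\mu(y)}
=\sum_{\mathbf m}\kappa_{\mathbf m}\prod_{i=1}^k\int_Sc(T_S)\,e^{m_iy}.\qedhere
\]
\end{proof}

\subsection{Fujiki constants}
Let $M$ be an irreducible hyperk\"ahler variety of dimension $2n$, with
Beauville-Bogomolov-Fujiki form $\mathsf q$. By \cite{Fuj} and \cite[Cor.~23.17]{GHJ}, there
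are deformation invariant constants $C(c_{2n-2k}(T_M))$ such that
\begin{equation}\label{eq:fujiki}
\int_Mc_{2n-2k}(T_M)\,\omega^{2k}=C(c_{2n-2k}(T_M))\,\mathsf q(\omega)^k
\qquad\text{for all }\omega\in H^2(M).
\end{equation}
From now on $S$ is a $K3$ surface. On $S^{[n]}$ we then have $\mathsf q(\mu(D))=D^2$ for
$D\in H^2(S)$ \cite{Bea}.

\begin{cor}\label{cor:hilb}
For all $k\geqslant0$,
\[
\sum_{n\geqslant k}C(c_{2n-2k}(T_{S^{[n]}}))\,q^n
=\frac{(2k)!}{k!\,2^k}\Big(q\frac{d}{dq}G_2\Big)^k\prod_{m\geqslant1}(1-q^m)^{-24}.
\]
In particular $e(S^{[n]})=N_0(n-1)$ and $C(c_{2n-2}(T_{S^{[n]}}))=N_1(n-1)$. Moreover
\[
\int_{S^{[n]}}c_{2n-2}(T_{S^{[n]}})\,\mu(\pt)=\frac n{24}N_0(n-1).
\]
\end{cor}

\begin{proof}
For $y=tD+u\pt$ we have $\int_Sc(T_S)e^{my}=24+mu+\frac12m^2t^2D^2$. So the series in
Proposition~\ref{prop:hilb} equals
\[
\prod_{m\geqslant1}(1-q^m)^{-24}\cdot
\exp\Big(u\big(G_2+\tfrac1{24}\big)+\frac{t^2D^2}{2}\,q\frac{d}{dq}G_2\Big).
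\]
The coefficient of $u^0t^{2k}$ gives the first formula. The coefficient of $u^1t^0$ is
$\frac1{24}\,q\frac d{dq}\prod_m(1-q^m)^{-24}$, which gives the last.
\end{proof}

The case $k=0$ is G\"ottsche's formula \cite{Got}.

\section{Tautological integrals on moduli spaces of sheaves}

\subsection{Setting}
Let $v$ be a primitive Mukai vector on $S$ which has positive rank, or equals $(0,\beta,1)$
with $\beta$ effective. Write $\langle v,v\rangle=2d-2$. Let $M$ be the moduli space of stable
sheaves with Mukai vector $v$ for a generic polarization, and assume that there is a universal
sheaf $\BF$ on $M\times S$. This holds in the two cases we need: $v=(0,\beta,1)$, where
stability is independent of the polarization, and $v=(1,0,1-d)$, where $M=S^{[d]}$. For
$x\in H^*(S)$ put
\[
\Phi(x)=\pi_*\big(\ch(\BF)\sqrt{\td_S}\,x\big)=\sum_k\Phi_k(x),\quad\Phi_k(x)\in H^{2k}(M),
\qquad r(x)=\Phi_0(x)=\int_Sv\,x .
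\]
We recall the standard facts about $M$, due to Mukai, O'Grady, Huybrechts and Yoshioka. See
\cite{Mu1,Mu2,OG}, \cite[Thm.~8.1]{Y1}, \cite[Cor.~3.5]{Y2}, and the account in
\cite[\S6]{BM}.

\begin{thm}\label{thm:moduli}
If $d<0$, then $M$ is empty. If $d\geqslant0$, then $M$ is smooth, projective and deformation
equivalent to $S^{[d]}$, and the sheaves $\sExt^i_\pi(\BF,\BF)$ for $i=0,1,2$ are
$\CO_M$, $T_M$, $\CO_M$. Moreover:
\begin{enumerate}
\item[(a)] If $d=1$, then $x\mapsto\sqrt{\td_M}\,\Phi(x)$ preserves the Mukai pairing.
\item[(b)] If $d\geqslant2$, then $\mathsf q(\Phi_1(x))=\langle x,x\rangle$ whenever $r(x)=0$.
\end{enumerate}
\end{thm}

Assume $d\geqslant0$ and abbreviate $\mathsf c=c_{2d-2}(T_M)$, with $\mathsf c=0$ if $d=0$. We
study the symmetric bilinear form
\[
Q(x,y)=-\int_M\mathsf c\cdot\Phi(x)^\vee\,\Phi(y)
=\int_M\mathsf c\cdot\big(\Phi_1(x)\Phi_1(y)-r(x)\Phi_2(y)-r(y)\Phi_2(x)\big).
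\]

\begin{thm}\label{thm:Q}
For all $x,y\in H^*(S)$,
\[
Q(x,y)=N_1(d-1)\,\langle x,y\rangle+\frac d{12}N_0(d-1)\,r(x)\,r(y).
\]
\end{thm}

\subsection{Atiyah classes}
Put $Y=M\times S$ and identify $H^*(Y)$ with $\bigoplus_{i,j}H^j(Y,\Omega_Y^i)$. Consider the
$H^*(Y)$-algebra and the $H^*(Y)$-linear trace map
\[
\CA=\bigoplus_{i,j}\Ext^j(\BF,\BF\otimes\Omega^i_Y),\qquad\tr\colon\CA\to H^*(Y).
\]
We only use elements with $i+j$ even, so no signs occur and the trace is cyclic. The following
properties are standard, see \cite[\S\S3--4]{BF} and \cite[\S10.1]{HL}.
\begin{enumerate}
\item[(A1)] For $\zeta\in H^1(Y,T_Y)$, the contraction $\iota_\zeta$ is a derivation of $\CA$ and
of $H^*(Y)$, and it commutes with $\tr$. It changes $(i,j)$ to $(i-1,j+1)$.
\item[(A2)] The Atiyah class $\at\in\Ext^1(\BF,\BF\otimes\Omega_Y)$, suitably scaled, satisfies
$\ch(\BF)=\tr(e^{\at})$. Hence $\iota_\zeta\ch(\BF)=\tr(\iota_\zeta(\at)\,e^{\at})$.
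\item[(A3)] The class $\at$ is central in $\CA$.
\end{enumerate}
To see (A1) and (A3), choose a finite locally free resolution $E$ of $\BF$. Then $\CA$ is the
cohomology of the $\mathcal End(E)$-valued forms under the supercommutator with
$\mathsf d=\bar\partial+d_E$. Contraction with a Dolbeault representative of $\zeta$ has the
properties (A1) on the level of forms. If $\nabla$ is a $(1,0)$-connection on $E$, then
$[\mathsf d,\nabla]$ represents $\at$ up to a scalar, and
$[[\mathsf d,\nabla],z]=[\mathsf d,[\nabla,z]]$ is exact for every cocycle $z$.

Let $\sigma\in H^0(S,\Omega_S^2)$ be a symplectic form.

\begin{lem}\label{lem:key}
Let $x\in\bigoplus_iH^{i,i}(S)$ satisfy $r(x)=0$. Then there are $\lambda\in H^2(M,\CO_M)$ and
$\xi\in H^1(M,T_M)$ such that the operator $\Theta(\omega)=\lambda\,\omega+\iota_\xi\omega$ satisfies
\[
\Theta\,\Phi(\sigma)=\Phi(x),\qquad\quad
\Theta\,\Phi(\iota_\eta\sigma)=\Phi(\iota_\eta x)\quad\text{for all }\eta\in H^1(S,T_S).
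\]
\end{lem}

\begin{proof}
Write $\at=a+b$ according to $\Omega_Y=\Omega_S\oplus\Omega_M$. By (A3), $a$ commutes with $a+b$,
and hence with $b$. Write $x'=\sqrt{\td_S}\,x=x_0+x_1+x_2$ with $x_i\in H^{i,i}(S)$. Let $[-]_2$
denote the component of degree $2$ in $\Omega_S$. As $\sigma$ trivializes $\Omega^2_S$, we have
\begin{equation}\label{eq:u}
[x'e^a]_2=x_2+x_1a+\tfrac12x_0a^2=\sigma u\qquad\text{for a unique }u\in\Ext^2(\BF,\BF).
\end{equation}

\smallskip\noindent
\textbf{Step 1: Choice of $\lambda$ and $\xi$.}
The morphism
\[
(\mathrm{id},b)\colon\CO_M\oplus T_M[-1]\to\RHom_\pi(\BF,\BF)
\]
is an isomorphism on cohomology sheaves in degrees $0$ and $1$. In degree $1$ it is the
Kodaira-Spencer isomorphism \cite[Thm.~10.2.1]{HL}. Its cone is therefore
$\sExt^2_\pi(\BF,\BF)[-2]$, and we obtain an exact sequence
\[
H^2(M,\CO_M)\oplus H^1(M,T_M)\to\Ext^2(\BF,\BF)\to H^0(M,\sExt^2_\pi(\BF,\BF))\cong\BC .
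\]
By Serre duality, the second map is given by restricting to a fiber of $\pi$ and applying
$\int_S\sigma\tr(-)$. By \eqref{eq:u} it sends $u$ to $\int_Sv\,x=r(x)=0$. So we can write
\[
u=\lambda+\iota_\xi b .
\]

\smallskip\noindent
\textbf{Step 2: Taking traces.}
Let $z$ be $1$ or $\iota_\eta a$. In both cases $z$ has form degree $0$, so $\iota_\xi z=0$. It
also commutes with $b$, as we see by applying $\iota_\eta$ to $ab=ba$ and using $\iota_\eta b=0$.
Cyclicity of the trace then gives $\iota_\xi\tr(z\,e^b)=\tr(z\,\iota_\xi(b)\,e^b)$, and so
$\Theta\tr(z\,e^b)=\tr(z\,u\,e^b)$. Using $e^{\at}=e^ae^b$, then \eqref{eq:u}, and finally
$\sigma a=0$, we get
\[
\big[x'\tr(z\,e^{\at})\big]_2=\sigma\tr(z\,u\,e^b)=\Theta\big(\sigma\tr(z\,e^b)\big)
=\Theta\big(\sigma\tr(z\,e^{\at})\big).
\]
The map $\pi_*$ only sees the component $[-]_2$, and it commutes with $\Theta$. Thus
\[
\pi_*\big(x'\tr(z\,e^{\at})\big)=\Theta\,\pi_*\big(\sigma\tr(z\,e^{\at})\big).
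\]
For $z=1$ this is the first identity, since $\sqrt{\td_S}$ acts trivially on $H^2(S)$. For
$z=\iota_\eta a$ the trace equals $\iota_\eta\ch(\BF)$ by (A2). As $\pi_*\circ\iota_\eta=0$, we
may move $\iota_\eta$ onto $x'$ and $\sigma$, which changes the sign of both sides. Since
$\iota_\eta x'=\iota_\eta x\in H^{0,2}(S)$, this is the second identity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Q}}
For $d=0$ both sides vanish. For $d=1$, Theorem~\ref{thm:moduli}(a) says that
$Q(x,y)-2r(x)r(y)=\langle x,y\rangle$. This is the claim, because $N_1(0)=1$ and $N_0(0)=24$.
Assume now that $d\geqslant2$, and let $C=C(\mathsf c)$ be the Fujiki constant.

\smallskip\noindent
\textbf{Step 1: The shape of $Q$.}
We show that there is a constant $B$ with
\begin{equation}\label{eq:shape}
Q(x,y)=C\,\langle x,y\rangle+B\,r(x)\,r(y).
\end{equation}
Twisting $\BF$ by the polarization $H$ composes $\Phi$ with the isometry $x\mapsto e^Hx$. So we
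may assume that the component of $v$ in $H^2(S)$ is non-zero, and choose $D\in H^{1,1}(S)$ with
$r(D)\neq0$. Write $D=\iota_\eta\sigma$ with $\eta\in H^1(S,T_S)$.

By \eqref{eq:fujiki} and Theorem~\ref{thm:moduli}(b), the forms $Q$ and $C\langle-,-\rangle$ agree
on the hyperplane $\ker(r)$. It therefore suffices to prove $Q(x,D)=C\langle x,D\rangle$ for
$x\in\ker(r)$. For $x=\sigma$ and $x=\bar\sigma$, both sides vanish by Hodge type. So let $x$ and
$\Theta$ be as in Lemma~\ref{lem:key}.

The bundle $T_M$ extends to the first order deformation of $M$ given by $\xi$. Hence its
obstruction class $\iota_\xi\at(T_M)$ vanishes, and $\iota_\xi\mathsf c=0$ by (A2) applied to
$T_M$. Moreover $\iota_\xi$ is a derivation which preserves the total degree and kills the top
cohomology, and $\lambda^\vee=-\lambda$. It follows that $\Theta$ is skew-adjoint for the pairing
$\int_M\mathsf c\,\omega^\vee\omega'$ on even classes. Lemma~\ref{lem:key} now gives
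\[
Q(x,D)=-\int_M\mathsf c\cdot\big(\Theta\Phi(\sigma)\big)^\vee\Phi(D)
=\int_M\mathsf c\cdot\Phi(\sigma)^\vee\,\Theta\Phi(D)=-Q(\sigma,\iota_\eta x).
\]
Both $\sigma$ and $\iota_\eta x\in H^{0,2}(S)$ lie in $\ker(r)$. So the right side is
$-C\langle\sigma,\iota_\eta x\rangle=C\langle\iota_\eta\sigma,x\rangle=C\langle D,x\rangle$, as
required.

\smallskip\noindent
\textbf{Step 2: The constants depend only on $d$.}
Let $(y_i)$ and $(y^i)$ be dual bases of $H^*(S)$ for the Mukai pairing. By
Grothendieck-Riemann-Roch,
\[
\sum_i\Phi(y_i)^\vee\Phi(y^i)=-\pi_*\big(\ch(\BF)^\vee\ch(\BF)\td_S\big)
=-\ch\RHom_\pi(\BF,\BF)=\ch(T_M)-2 .
\]
In degree $0$ this says $\sum_ir(y_i)r(y^i)=2d-2$. Since $\ch_2(T_M)=-c_2(T_M)$, summing
\eqref{eq:shape} over the pairs $(y_i,y^i)$ gives
\begin{equation}\label{eq:trace}
\int_Mc_2(T_M)\,c_{2d-2}(T_M)=24\,C+(2d-2)\,B .
\end{equation}
The left side and $C$ are deformation invariants of $M$, and hence so is $B$.

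\smallskip\noindent
\textbf{Step 3: Evaluation.}
By Step 2 we may take $M=S^{[d]}$, with $\BF$ the ideal sheaf of $\CZ$. Then $r(\pt)=1$,
$\Phi_1(\pt)=0$ and $\Phi_2(\pt)=-\mu(\pt)$. As $\langle\pt,\pt\rangle=0$,
Corollary~\ref{cor:hilb} yields
\[
C=N_1(d-1),\qquad B=Q(\pt,\pt)=2\int_{S^{[d]}}\mathsf c\cdot\mu(\pt)=\frac d{12}N_0(d-1).
\]
This completes the proof. \qed

\begin{rmk}
As a check, \eqref{eq:trace} gives $\int c_2^2=24\cdot30+2\cdot54=828$ on $S^{[2]}$ and
$\int c_2c_4=24\cdot480+4\cdot800=14720$ on $S^{[3]}$. These are the known values \cite{EGL}.
\end{rmk}

\subsection{One dimensional sheaves}\label{sect:onedim}
Let $v=(0,\beta,1)$, so that $\beta^2=2d-2$, and normalize $\BF$ by
$\det\mathbf R\pi_*\BF\cong\CO_M$. For $D\in H^2(S)$ we have $r(\pt)=0$, $r(D)=D\cdot\beta$ and
$r(1)=1$. Put
\[
h=\Phi_1(\pt),\qquad N_i=N_i(d-1),\qquad N'=N_1+\tfrac d{24}N_0 .
\]

\begin{cor}\label{cor:onedim}
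We have $\Phi_1(1-\pt)=-2h$. For $D,D'\in H^2(S)$,
\begin{gather*}
\int_M\mathsf c\,\Phi_2(\pt)=N_1,\qquad
\int_M\mathsf c\,\Phi_2(D)=-(D\cdot\beta)N',\qquad
\int_M\mathsf c\,\Phi_2(1-\pt)=-N',\\
\int_M\mathsf c\,h^2=0,\qquad
\int_M\mathsf c\,h\,\Phi_1(D)=(D\cdot\beta)N_1,\\
\int_M\mathsf c\,\Phi_1(D)\Phi_1(D')=\big(D\cdot D'-2(D\cdot\beta)(D'\cdot\beta)\big)N_1 .
\end{gather*}
\end{cor}

\begin{proof}
For $w=1+\pt$ we have $\Phi(w)=\ch(\mathbf R\pi_*\BF)$. So $r(w)=1$ and $\Phi_1(w)=0$, which gives
the first claim. Note that
\[
\langle w,w\rangle=-2,\qquad\langle\pt,w\rangle=-1,\qquad
\langle D,w\rangle=\langle1-\pt,w\rangle=0 .
\]
Theorem~\ref{thm:Q} for the pair $(w,w)$ gives $\int_M\mathsf c\,\Phi_2(w)=N_1-\frac d{24}N_0$.
For the pairs $(x,w)$ and $(x-r(x)w,\,y-r(y)w)$ it then gives
\begin{align*}
\int_M\mathsf c\,\Phi_2(x)&=-N_1\langle x,w\rangle-N'\,r(x),\\
\int_M\mathsf c\,\Phi_1(x)\Phi_1(y)&=N_1\,\langle x-r(x)w,\;y-r(y)w\rangle .
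\end{align*}
The six integrals are special cases.
\end{proof}

\section{Invariants of $K3\times K3$}\label{sect:product}
Let $X=S\times T$ and let $\beta\in H_2(S,\BZ)$ be effective, with $\beta^2=2d-2$. We keep the
notation of \S\ref{sect:results} and \S\ref{sect:onedim}. For $\gamma\in H^*(X)$, the slant
product $\gamma/\beta\in H^*(T)$ is defined by $(y\otimes y')/\beta=\big(\int_\beta y\big)\,y'$.

\subsection{Gopakumar-Vafa invariants}\label{sect:GV}
We use three known results. First, $\Mbar_{g,n}(X,\beta)=\Mbar_{g,n}(S,\beta)\times T$, and the
product formula \cite{Beh} reads
\[
[\Mbar_{g,n}(X,\beta)]^{\vir}
=c_{2g}(\mathbb E^\vee\otimes T_T)\cap\big([\Mbar_{g,n}(S,\beta)]^{\vir}\times[T]\big),
\]
where $\mathbb E$ is the Hodge bundle. The first factor is $1$ for $g=0$ and $c_2(T)$ for $g=1$.
For $g=2$ it is $\lambda_2^2+(\lambda_1^2-2\lambda_2)c_2(T)$ with $\lambda_i=c_i(\mathbb E)$, which
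vanishes by Mumford's relation. The other two results are the Yau-Zaslow formula for all
effective classes \cite{KMPS}, and the formula of Bryan and Leung for primitive classes \cite{BL}:
\[
R_\beta:=\deg[\Mbar_{0,0}(S,\beta)]^{\vir}=\sum_{k|\beta}\frac1{k^3}N_0\Big(\frac{\beta^2}{2k^2}\Big),
\qquad
\int_{[\Mbar_{1,1}(S,\beta)]^{\vir}}\mathrm{ev}_1^*\pt=N_1 .
\]

\begin{prop}\label{prop:GV}
We have $n_{0,\beta}(\gamma_1,\dots,\gamma_n)=N_0\int_T\prod_i(\gamma_i/\beta)$. If $\beta$ is
primitive and $\gamma\in H^4(X)$, then
\[
\gw{0}{\tau_1(\gamma)}=-2A_1N_0,\qquad n_{1,\beta}(\gamma)=24A_2N_1,\qquad
n_{2,\beta}=24N_1-dN_0 .
\]
\end{prop}

\begin{proof}
A primary genus $0$ invariant of $S$ vanishes if one insertion is $1$. By dimension, it thus
vanishes unless all insertions lie in $H^2(S)$. The divisor equation gives
\[
\gw{0}{\tau_0(\gamma_1)\cdots\tau_0(\gamma_n)}=R_\beta\int_T\prod_i(\gamma_i/\beta).
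\]
The integral is homogeneous of degree $n$ in $\beta$, so the first claim follows from
\eqref{eq:gv0}.

Let $\beta$ be primitive, so that $R_\beta=N_0$. The value of $\gw{0}{\tau_1(\gamma)}$ is given by
the dilaton equation. The class $c_2(X)=24(1\otimes\pt+\pt\otimes1)$ satisfies $c_2(X)/\beta=0$, so
the primary genus $0$ terms in \eqref{eq:gv1} and \eqref{eq:gv2} vanish. Hence
$n_{1,\beta}(\gamma)=\gw{1}{\tau_0(\gamma)}=24A_2N_1$. In both integrals of \eqref{eq:nodal} the
factor $T$ contributes $e(T)=24$. The factor $S$ contributes $\beta^2N_0$ to the first and $-2N_0$
to the second. So $N_{\mathrm{nodal},\beta}=24dN_0$, and \eqref{eq:gv2} gives
$n_{2,\beta}=24N_1-dN_0$.
\end{proof}

\subsection{The $\DT_4$ virtual class}
The obstruction sheaf $\mathrm{Ob}=\sExt^2_\pi(\BF_{\mathrm{norm}},\BF_{\mathrm{norm}})$ of $M_\beta$
carries the Serre duality pairing and a surjective isotropic cosection. When $M_\beta$ is smooth,
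$\mathrm{Ob}$ is a bundle and the cosection is dual to a trivial isotropic line subbundle $L$. The
reduced virtual class of \cite[Def.~8.7]{KiP} is then Poincar\'e dual to the half Euler class of
$L^\perp/L$. The half Euler class commutes with pullback, and it equals the top Chern class of a
maximal isotropic subbundle if there is one, up to a sign which depends on the orientation \cite{EG}.

\begin{prop}\label{prop:vir}
We have $M_\beta\cong M\times T$ and $\BF_{\mathrm{norm}}=\BF\boxtimes\CO_{\Delta_T}$. If
$d\geqslant0$, then for one of the two orientations
\[
[M_\beta]^{\vir}=\big(c_{2d}(T_M)-\mathsf c\cdot c_2(T)\big)\cap[M\times T].
\]
\end{prop}

\begin{proof}
For the first claim we argue as in \cite[Lem.~2.2]{CMT}. The support of a stable sheaf $F$ of class
$\beta$ is connected and is contracted by $X\to T$, say to the point $t$. The maximal ideal of $t$
acts on $F$ by nilpotent endomorphisms, which vanish because $F$ is simple. So the family
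$\BF\boxtimes\CO_{\Delta_T}$ defines a bijective morphism $M\times T\to M_\beta$. By the K\"unneth
formula it is an isomorphism on tangent spaces. Since $M\times T$ is smooth and projective, it is
an isomorphism. The family is normalized because $\BF$ is.

The K\"unneth formula also gives an orthogonal decomposition $\mathrm{Ob}=\CO^{\oplus2}\oplus V$.
Here $V=T_M\boxtimes T_T$, and the pairing on $V$ is the product of the two symplectic forms up to
a scalar. As $H^0(T,T_T)=0$, the bundle $V$ has no sections. So $L\subset\CO^{\oplus2}$ and
$L^\perp/L\cong V$.

Now pull back to $M\times\mathbb P(T_T)$, which is injective on cohomology. There $V$ has the
maximal isotropic subbundle $T_M\boxtimes\CO(-1)$. The class $\ell=c_1(\CO(-1))$ satisfies
$\ell^2=-c_2(T)$ and $\ell^4=0$, and the odd Chern classes of $M$ vanish. Therefore
\[
c_{2d}\big(T_M\boxtimes\CO(-1)\big)=\sum_kc_{2d-k}(T_M)\,\ell^k
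=c_{2d}(T_M)-\mathsf c\cdot c_2(T).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:DT}}
If $d<0$, then $M_\beta$ is empty and $N_0=N_1=0$. So let $d\geqslant0$. We have
$e(M)=e(S^{[d]})=N_0$. By Proposition~\ref{prop:vir}, the virtual class kills
$H^2(M)\otimes H^2(T)$, and
\begin{equation}\label{eq:rule}
\int_{[M_\beta]^{\vir}}\pt_T=N_0,\qquad
\int_{[M_\beta]^{\vir}}\omega=-24\int_M\mathsf c\,\omega\quad\text{for }\omega\in H^4(M),
\end{equation}
where $\pt_T$ is the point class of $T$. By Grothendieck-Riemann-Roch, $\ch(\CO_{\Delta_T})$ is the
pushforward of $1-2\pt_T$ along the diagonal. Hence for $y\in H^*(S)$ and $y'\in H^*(T)$,
\[
\sum_k\tau_k(y\otimes y')=\Phi\big((1-\pt)y\big)\otimes(1-2\pt_T)y' .
\]
The insertions in $H^0(M_\beta)$ are $\tau_0(\theta)=\theta_1\cdot\beta$ and $\tau_1(1)=1$. Those in
$H^2(M_\beta)$ are
\[
\tau_0(\gamma)=A_2h+(D_1\cdot\beta)D_2,\qquad
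\tau_1(\theta)=\Phi_1(\theta_1)+\theta_2,\qquad
\tau_2(1)=-2h .
\]
Those in $H^4(M_\beta)$ are, modulo $H^2(M)\otimes H^2(T)$,
\begin{alignat*}{2}
\tau_0(\alpha)&\equiv(\theta_1\cdot\beta)\,\pt_T,&\qquad
\tau_1(\gamma)&\equiv A_1\pt_T+A_2\Phi_2(\pt),\\
\tau_2(\theta)&\equiv\Phi_2(\theta_1)-2(\theta_1\cdot\beta)\,\pt_T,&\qquad
\tau_3(1)&\equiv\Phi_2(1-\pt)-2\pt_T .
\end{alignat*}
Now apply \eqref{eq:rule} and Corollary~\ref{cor:onedim}. The four classes in $H^4$ give (i)--(iv),
since $24N'-2N_0=N''$. The six products of two classes in $H^2$ give (v)--(x). \qed

\subsection{Proof of Theorem~\ref{thm:corr}}
Again all terms vanish if $d<0$. We have $\tau_0(y\otimes y')=\pi_*(y\ch_1(\BF))\otimes y'$, so
$\tau_0(\gamma_i)\in\gamma_i/\beta+h\cdot H^*(T)$ for every $\gamma_i\in H^*(X)$. The component of
$\prod_i\tau_0(\gamma_i)$ in $H^4(M)$ is therefore a multiple of $h^2$, and $\int_M\mathsf c\,h^2=0$.
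By \eqref{eq:rule} and Proposition~\ref{prop:GV},
\[
\dt{\tau_0(\gamma_1),\dots,\tau_0(\gamma_n)}=N_0\int_T\prod_i(\gamma_i/\beta)
=n_{0,\beta}(\gamma_1,\dots,\gamma_n).
\]
For primitive $\beta$, Theorem~\ref{thm:DT}(ii), (iv) and Proposition~\ref{prop:GV} give
\[
\dt{\tau_1(\gamma)}=A_1N_0-24A_2N_1=-\tfrac12\gw{0}{\tau_1(\gamma)}-n_{1,\beta}(\gamma)
\]
and
\begin{align*}
-\dt{\tau_3(1)}-\tfrac1{12}\dt{\tau_1(c_2(X))}
&=-\big(24N_1+(d-2)N_0\big)-\big(2N_0-48N_1\big)\\
&=24N_1-dN_0=n_{2,\beta}.
\end{align*}
This proves the correspondence. \qed

\end{document}
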